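\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\title{Tilings of the Sphere by Congruent Pentagons: A Short Proof for the Edge Combination $a^3b^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ea}{\,|\,}
\newcommand{\eb}{\,\|\,}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Wang and Yan proved that an edge-to-edge tiling of the sphere by congruent pentagons with edge combination $a^3b^2$ is a pentagonal subdivision of a Platonic solid or one of ten flip modifications. We give a short, self-contained proof. A quaternion identity and a count of vertices reduce the problem to tilings by one nine-sided polygon, and these are classified by undoing one flip at a time.
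\end{abstract}

\section{Introduction}

The edge-to-edge tilings of the sphere by congruent pentagons have been classified one edge combination at a time: $a^2b^2c$ and $a^3bc$ in \cite{wy1}, $a^3b^2$ in \cite{wy2}, $a^5$ in \cite{awy}, and $a^4b$ in \cite{cly2}. This paper gives a new proof for $a^3b^2$, that is, for three edges of length $a$ and two edges of length $b\ne a$.

As in those papers, tiles are simple polygons bounded by great arcs, vertices have degree at least $3$, and tilings are considered up to isometry. We measure angles and arcs in degrees. The two $b$-edges of the pentagon have to be adjacent (see Section \ref{basic}), and we name the vertices and angles as on the left of Figure \ref{fig1}.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\draw (162:1.2) -- (234:1.2) -- (306:1.2) -- (18:1.2);
\draw[line width=1.5pt] (18:1.2) -- (90:1.2) -- (162:1.2);
\foreach \x/\y/\z in {90/A/\alpha,162/B/\beta,234/D/\delta,306/E/\epsilon,18/C/\gamma}
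{
\node at (\x:1.45) {\small $\y$};
\node at (\x:0.88) {\small $\z$};
}
\foreach \x/\y in {54/b,126/b,198/a,270/a,342/a}
\node at (\x:1.17) {\small $\y$};
\foreach \x in {0,120,240}
{
\begin{scope}[shift={(4.8,-0.2)}, rotate=\x]
\draw (210:1.8) -- (330:1.8);
\draw[line width=1.5pt] (0,0) -- (-0.52,-0.9);
\fill (0.52,-0.9) circle (0.04);
\node at (300:0.23) {\small $\alpha$};
\node at (-0.66,-0.7) {\small $\gamma$};
\node at (-0.17,-0.68) {\small $\beta$};
\node at (0.52,-0.68) {\small $\delta$};
\node at (1.25,-0.73) {\small $\epsilon$};
\end{scope}
}
\end{tikzpicture}
\caption{The pentagon, and a regular flower of three tiles.}
\label{fig1}
\end{figure}

In the theorem, the name $T(\cdots)$ of a tiling lists its vertices of degree greater than $3$.

\begin{theorem*}[Wang and Yan \cite{wy2}]
The following list contains exactly the edge-to-edge tilings of the sphere by congruent pentagons with edge combination $a^3b^2$, $a\ne b$.
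\begin{enumerate}
\item The pentagonal subdivision tilings. They form a one-parameter family for each of the five Platonic solids.
\item Ten flip modifications of pentagonal subdivision tilings. They form three families, and each family uses a single pentagon:
\begin{itemize}
\item $24$ tiles: $T(4\beta\gamma\epsilon^2,2\epsilon^4)$, $T(4\beta^2\gamma^2,2\epsilon^4)$.
\item $60$ tiles: $T(5\beta\gamma\epsilon^3,7\epsilon^5)$, $T(10\beta\gamma\epsilon^3,2\epsilon^5)$, \newline
$T(2\beta^2\gamma^2\epsilon,6\beta\gamma\epsilon^3,4\epsilon^5)$, $T(6\beta^2\gamma^2\epsilon,3\beta\gamma\epsilon^3,3\epsilon^5)$.
\item $60$ tiles: $T(5\beta\gamma\epsilon^2,5\delta\epsilon^3,7\epsilon^5)$, $T(10\beta\gamma\epsilon^2,10\delta\epsilon^3,2\epsilon^5)$, \newline
$T(10\beta\gamma\epsilon^2,6\delta\epsilon^3,4\epsilon^5)$, $T(15\beta\gamma\epsilon^2,3\delta\epsilon^3,3\epsilon^5)$.
\end{itemize}
\end{enumerate}
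\end{theorem*}

\subsubsection*{Pentagonal Subdivision Tiling}

Project a Platonic solid onto the sphere. Suppose its faces are $m$-gons, with $n$ at each vertex. Replace each edge by a path of three arcs of length $a$. Going around each face, join the first inner point of each path to the center of the face by an arc of length $b$. Do this invariantly under the rotation group of the solid, and without crossings. The result is a {\em pentagonal subdivision tiling} \cite{wy1}. Up to the exchange $(\beta,\delta)\leftrightarrow(\gamma,\epsilon)$, its vertices are $\alpha^m,\beta\gamma\delta,\epsilon^n$. The angle $\delta$ is the parameter.

In any tiling, we call the $m$ tiles around a vertex $\alpha^m$ a {\em flower}. A flower is {\em regular} if each of its $b$-edges ends between a $\beta$ and a $\gamma$. A regular flower is an equilateral $3m$-gon whose angles repeat the pattern $\epsilon,\ \beta+\gamma,\ \delta$. The three edges between two consecutive $\epsilon$ form a {\em side} of the flower. In a pentagonal subdivision tiling, the faces of the solid become regular flowers.

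\subsubsection*{Flip Modification}

Let $\alpha=120$ and $\beta+\gamma+\delta=360$. In each of the following three cases, we give the corners of a regular flower the names $1,2,3$.
\begin{equation}\label{special}
\begin{array}{c|c|ccc}
(\delta,\epsilon) & n & \text{corner }1 & \text{corner }2 & \text{corner }3 \\ \hline
(180,90) & 4 & \epsilon & \beta\gamma & \delta \\
(216,72) & 5 & \epsilon & \beta\gamma & \delta \\
(144,72) & 5 & \epsilon & \delta & \beta\gamma
\end{array}
\end{equation}
The three corners have angles $\epsilon$, $2\epsilon$, $(n-2)\epsilon$. We say a tiling is of {\em flip type} if it has these angles and is a union of regular flowers.

A {\em cap} consists of $n$ flowers around a vertex $\epsilon^n$, arranged as in the pentagonal subdivision tiling. Its boundary is equilateral, and shows in turn a pair of corners $1$, a corner $3$, and a corner $2$. The pair and the corner $2$ have the same angle. Therefore the reflection in the bisector of a corner $3$ takes the cap, as a region, to itself. This is the {\em flip} of the cap. Along the boundary, it keeps the positions of the corners $3$, and exchanges the pairs with the corners $2$. By the rotation symmetry of the cap, the choice of the bisector does not matter.

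A {\em flip modification} is obtained from a pentagonal subdivision tiling by flipping the caps at a nonempty set of pairwise non-adjacent vertices of the solid. The rows of \eqref{special} give the three families in the theorem. For $n=4$, a different mirror is used in \cite{wy2}, and it gives the same two tilings.

\subsubsection*{Earlier Work}

The only earlier proof we know is the one in \cite{wy2}. It starts from a tile with four vertices of degree $3$ and examines eleven arrangements of edges around that tile. It needs nine propositions on particular combinations of vertices, numerical solutions of cubic equations, and the classification of tilings with twelve tiles in \cite{ay,gsy}. The present proof needs none of these. For non-symmetric pentagons it has two main cases, $2\delta+\epsilon>360$ and $2\delta+\epsilon\le 360$. Moreover, one descent argument replaces the separate constructions of the ten flip modifications.

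Several of our tools come from earlier work, and we prove what we need of them. Reading off the angles at the other end of an edge is the adjacent angle deduction of \cite{wy1}, and Lemma \ref{count}(2) is essentially \cite[Lemma 8]{wy1}. The cutting of a vertex along its $b$-edges, the balance between $\beta$ and $\gamma$, and the remark on $\beta\epsilon\cdots\epsilon\beta$ in Section \ref{large} are from \cite{wy2}. The last step of that section extends the argument given there against $36$ tiles. Gluing flowers as in Lemma \ref{standard} appears in \cite{bly,wy2}. The statement of Lemma \ref{ineq}(1) is from \cite{ccy,gsy,wy2}. Cheung, Luk and Yan \cite{cly1} used a product of rotations to study spherical quadrilaterals. We lift such a product to the quaternions, where its sign records that the polygon is simple.

\subsubsection*{Outline of the Paper}

Section \ref{geometry} proves inequalities between the angles of the pentagon. Section \ref{basic} contains the counting arguments and a criterion for pentagonal subdivision tilings. Sections \ref{large} and \ref{small} show that a tiling by non-symmetric pentagons is a pentagonal subdivision tiling or is of flip type. Section \ref{final} treats symmetric pentagons, constructs the tilings, and classifies the tilings of flip type.

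\section{Geometry of the Pentagon}
\label{geometry}

In this section, the pentagon in Figure \ref{fig1} is any simple spherical pentagon, and $a=b$ is allowed. We have $a,b<180$, since otherwise two adjacent edges would meet again at the antipode of their common vertex. Write
\[
\beta=u-v,\quad \gamma=u+v,\quad \delta=s+t,\quad \epsilon=s-t,
\]
and
\[
h=(\cos t-\cos s)\cos a=2\sin\tfrac{\delta}{2}\sin\tfrac{\epsilon}{2}\cos a.
\]

\begin{lemma}\label{identity}
The pentagon satisfies
\begin{align}
(h-\cos s+\qi\sin t)\sin\tfrac a2 &= e^{\qi v}\sin b\sin\tfrac{\alpha}{2}, \label{odd}\\
(h-\cos t+\qi\sin s)\cos\tfrac a2 &= e^{\qi u}(\cos b\sin\tfrac{\alpha}{2}-\qi\cos\tfrac{\alpha}{2}). \label{even}
\end{align}
\end{lemma}

\begin{proof}
Carry a unit tangent vector around the boundary $BDECA$. We may assume the interior is on the left. This gives a loop in $SO(3)$, which we lift to the unit quaternions. An edge of length $l$ contributes the factor $G_l=e^{\qj l/2}$, and an interior angle $\theta$ contributes $R_\theta=e^{\qi(90-\theta/2)}$. By Hopf's Umlaufsatz, the tangent of a simple closed plane curve makes one full turn. By stereographic projection from an exterior point, our loop is therefore homotopic to one full turn at a fixed point. Hence
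\[
R_\beta\,(G_aR_\delta G_aR_\epsilon G_a)\,R_\gamma\,(G_bR_\alpha G_b)=-1.
\]
Using $z\qj=\qj\bar z$ for complex $z$, we expand
\begin{align*}
G_aR_\delta G_aR_\epsilon G_a
&=\cos\tfrac a2\left(-e^{-\qi s}\cos^2\tfrac a2+(e^{\qi s}-2\cos t)\sin^2\tfrac a2\right)\\
&\quad+\qj\sin\tfrac a2\left((e^{\qi t}-2\cos s)\cos^2\tfrac a2-e^{-\qi t}\sin^2\tfrac a2\right),\\
G_bR_\alpha G_b
&=\cos b\sin\tfrac{\alpha}{2}+\qi\cos\tfrac{\alpha}{2}+\qj\sin b\sin\tfrac{\alpha}{2}.
\end{align*}
The first product is $z+\qj w$, where $w$ and $z$ are the left sides of \eqref{odd} and \eqref{even}. The inverse of the second product is its conjugate. Therefore
\[
-ze^{-\qi u}+\qj we^{-\qi v}=R_\beta(z+\qj w)R_\gamma
=-\cos b\sin\tfrac{\alpha}{2}+\qi\cos\tfrac{\alpha}{2}+\qj\sin b\sin\tfrac{\alpha}{2}.
\]
This gives both equalities.
\end{proof}

Multiplying \eqref{even} by $e^{-\qi u}$ and taking the imaginary part, we get
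\begin{equation}\label{cosalpha}
\cos\tfrac{\alpha}{2}=\big((h-\cos t)\sin u-\sin s\cos u\big)\cos\tfrac a2.
\end{equation}

\begin{lemma}\label{ineq}
The angles have the following properties, where (2)--(5) assume $\beta<\gamma$.
\begin{enumerate}
\item $\gamma-\beta$ and $\delta-\epsilon$ are both positive, both negative, or both zero.
\item If $\delta+\epsilon\le 180$, then $\beta+\delta<\gamma+\epsilon$.
\item If $\delta+\epsilon\le 240$, then $\delta-\epsilon<2(\gamma-\beta)$.
\item If $\alpha,\epsilon<180$, $\beta+\gamma<360$ and $\beta+\delta\le\gamma+\epsilon$, then $\alpha+\beta+\gamma>\delta+\epsilon+180$.
\item If $\alpha=120$, $\beta+\gamma=2\epsilon=360-\delta$ and $72\le\epsilon\le 90$, then $\delta-\epsilon>2(\gamma-\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{odd}, $\sin t$ and $\sin v$ have the same sign. Since $|t|,|v|<180$, we get (1).

Now let $t,v>0$, and put
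\[
r=\frac{\sin(t-v)}{\sin v}=1+\frac{2\cos\frac t2\sin(\frac t2-v)}{\sin v}.
\]
Then $r$ has the sign of $t-v$, and $r-1$ has the sign of $t-2v$. By \eqref{odd}, we have $h-\cos s=\sin t\cot v$, so that $r=h-\cos s-\cos t$. Since $h<\cos t-\cos s$, we get $r<-2\cos s$. This proves (2) and (3).

The equality \eqref{cosalpha} becomes $\cos\frac{\alpha}{2}=(r\sin u+\sin(u-s))\cos\frac a2$. For $\alpha<180$, this implies
\[
r\sin u+\sin(u-s)>\cos\tfrac{\alpha}{2}.
\]
In (4), we have $t\le v$ and $r\sin u\le 0$, so that $\sin(u-s)>\sin(90-\frac{\alpha}{2})$. We also have $180>u-s>t-s=-\epsilon>-180$. Hence $u-s>90-\frac{\alpha}{2}$, as required. In (5), the inequality reads $r\sin\epsilon>\frac12+\sin\frac{3\epsilon}{2}>1$, so that $r>1$.
\end{proof}

\begin{lemma}\label{unique}
If $\alpha<180$ and $\beta+\gamma+\delta=360$, then the pentagon is determined by $\alpha,\delta,\epsilon$.
\end{lemma}

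\begin{proof}
For $u=180-\frac{\delta}{2}$, the equality \eqref{cosalpha} becomes
\begin{equation}\label{edge}
\cos\tfrac{\alpha}{2}=\sin\tfrac{\epsilon}{2}\cos\tfrac a2\left(1-4\sin^2\tfrac{\delta}{2}\sin^2\tfrac a2\right).
\end{equation}
The last two factors must be positive, and both strictly decrease with $a$. Therefore $a$ is determined. Then \eqref{even} determines $b$, and \eqref{odd} determines $v$.
\end{proof}

\section{Basic Technique}
\label{basic}

By Euler's formula, a tiling by $f$ pentagons has $\frac32f+2$ vertices. Adding all the angles gives
\begin{equation}\label{sum}
\alpha+\beta+\gamma+\delta+\epsilon>540.
\end{equation}
For the same reason, if we give the five angles {\em weights} with sum $540$, then the average weight of a vertex is less than $360$.

For example, suppose the two $b$-edges were not adjacent. Give weight $180$ to the only angle between two $a$-edges, and $90$ to the four angles between an $a$-edge and a $b$-edge. A vertex has an even number of the latter, so every vertex would have weight at least $360$. This justifies Figure \ref{fig1}.

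We write $X$ for either of $\beta,\gamma$, and $Y$ for either of $\delta,\epsilon$. A vertex with only $b$-edges is $\alpha^m$. A vertex with only $a$-edges is $\delta^k\epsilon^l$, and is called a {\em $Y$-vertex}. The other vertices are {\em mixed}. The $b$-edges cut a mixed vertex into single angles $\alpha$ and at least one {\em block} $XY\cdots YX$, possibly without $Y$. The tiling has $f$ blocks in all. Since $\beta$ and $\gamma$ each appear $f$ times, there are as many blocks $\beta\cdots\beta$ as blocks $\gamma\cdots\gamma$. We call the tiling {\em balanced} if there are none of either.

We write $\theta\ea\rho$ and $\theta\eb\rho$ for angles that are adjacent at a vertex, across an $a$-edge and a $b$-edge. An angle {\em leads to} its neighbours in its own tile. Along $a$-edges, these are its neighbours in the sequence $\beta,\delta,\epsilon,\gamma$. Along $b$-edges, they are its neighbours in $\beta,\alpha,\gamma$. This gives the following facts, which we use without reference.
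\begin{itemize}
\item A $b$-edge has ends $\alpha\eb\alpha$ and $X\eb X$, or has $\alpha\eb X$ at both ends.
\item The $b$-edges at a vertex $\alpha X^2$ have other ends $\alpha\eb\beta$ and $\alpha\eb\gamma$.
\item Some edge at $\alpha^3$ has other end $\beta\eb\gamma$, because three $\beta$ cannot be paired off.
\end{itemize}

\begin{lemma}\label{count}
Every tiling has the following properties.
\begin{enumerate}
\item One of $\alpha^3,\alpha^4,\alpha^5,\alpha X^2$ is a vertex.
\item Either $\beta$ appears at a vertex of degree $3$, or one of $\beta^3\gamma,\beta^4$ is a vertex.
\item Suppose there are $p$ vertices $\alpha^m$, $q$ $Y$-vertices, and $d$ vertices with more than one block. Then $p+q>\frac12f+d$. In particular, there is a $Y$-vertex, and $\min(\delta,\epsilon)\le 120$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give weight $60$ to $\alpha$ in (1), and to $\beta$ in (2), and weight $120$ to the other angles. Only the listed vertices can have weight less than $360$. For (3), there are at most $f-d$ mixed vertices, so that $p+q+f-d\ge\frac32f+2$. By $p\le\frac13f$, we get $q>0$.
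\end{proof}

By Lemma \ref{ineq}(1) and the exchange $(\beta,\delta)\leftrightarrow(\gamma,\epsilon)$, we may assume that either $\beta<\gamma$ and $\epsilon<\delta$, or $\beta=\gamma$ and $\epsilon=\delta$. In the second case the pentagon is {\em symmetric}, and we label each tile in either of the two possible ways.

\begin{lemma}\label{facts}
Suppose $\beta\le\gamma$.
\begin{enumerate}
\item We have $\beta+\gamma<360$. If the tiling is not balanced, then $\gamma<180$.
\item If $\beta<\gamma$, then $\alpha\beta^2$ and $\beta^2\epsilon$ are not vertices, and one of the following is a vertex:
\begin{equation}\label{list}
\alpha\beta\gamma,\quad \beta\gamma\delta,\quad \beta\gamma\epsilon,\quad \beta^2\delta,\quad \beta^3\gamma,\quad \beta^4.
\end{equation}
\item Some vertex contains $\alpha\eb\alpha$. In particular, $\alpha<180$.
\item If $\alpha+\beta+\gamma=360$, then some $\alpha^m$ is a vertex, and $\alpha\le 120$.
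\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use a block $\gamma\cdots\gamma$ if there is one, and a block $\beta\cdots\gamma$ otherwise.

(2) The vertex $\alpha\beta^2$ gives $\alpha\eb\gamma$ at the other end of an edge, and $\beta^2\epsilon$ gives $\gamma\ea\delta$. The new vertex contains a second $X$, and so has a larger angle sum than the old one. This is impossible. Then Lemma \ref{count}(2) gives the list.

(3) Otherwise there is no $X\eb X$, and every mixed vertex contains $\alpha$. By (2) and Lemma \ref{count}(2), we get $\alpha+\beta+\gamma=360$. If $\beta<\gamma$, then every $\gamma$ is at a vertex $\alpha\beta\gamma$, and these vertices use up all the $\beta$. If $\beta=\gamma$, then every mixed vertex is $\alpha X^2$. In either case $X\ea Y$ never occurs. At a $Y$-vertex, the edges along which angles lead to an $X$ then pair off the angles. Hence every $Y$-vertex has degree at least $4$, and $q\le\frac12f$. Since $p=0$, this contradicts Lemma \ref{count}(3).

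(4) Suppose the vertex in (3) is mixed. It has no room for $\gamma$, so it has a block $\beta\cdots\beta$. By (1), we get $\alpha+\beta=360-\gamma>180$, and the angle sum of the vertex is too large.
\end{proof}

For $\beta<\gamma$, we now know $\alpha,\epsilon<180$ and $\beta+\gamma<360$. Therefore Lemma \ref{ineq}(4) and \eqref{sum} give
\begin{equation}\label{key}
\beta+\delta\le\gamma+\epsilon
\quad\Longrightarrow\quad
\alpha+\beta+\gamma>\max(\delta+\epsilon+180,\ 360).
\end{equation}

The next lemma assumes no order among the angles.

\begin{lemma}\label{standard}
If every mixed vertex is $\beta\gamma\delta$ or $\alpha\beta\gamma$, then the tiling is a pentagonal subdivision tiling.
\end{lemma}

\begin{proof}
Every $\alpha\eb\alpha$ is at the center of a flower, and every $X\eb X$ is at $\beta\gamma\delta$. By Lemma \ref{facts}(3), flowers exist, and they are regular. Note that $\beta\ea\epsilon$ never occurs. Hence, at $\beta\gamma\delta$, the angle $\delta$ leads to $\epsilon$ along the edge $\gamma\ea\delta$, and to $\beta$ along the edge $\beta\ea\delta$.

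Let $T=ABDEC$ be a tile in a flower. Then $B=\beta\gamma\delta$, and the tile $T'$ across $BD$ has $\delta$ at $B$ and $\beta$ at $D$. So $D=\beta\gamma\delta$, and the tile $T''$ across $DE$ has $\gamma$ at $D$ and $\epsilon$ at $E$. Since $T'$ and $T''$ form $\beta\eb\gamma$ at $D$, they lie in a flower. The map $T\mapsto T''$ is injective, and so it permutes the tiles in flowers. Thus the tile across $CE$ also lies in a flower.

It follows that all tiles lie in flowers. Moreover, the neighbours of any tile are its images under the rotations by $\pm\alpha$ about $A$, by $\pm\epsilon$ about $E$, and by $180$ about the midpoint of $BD$. Therefore any tile can be rotated to any other, and these rotations preserve the tiling. The flowers meet along whole sides. Each has $m\ge 3$ sides, and $n=360/\epsilon\ge 3$ of them meet at each vertex $\epsilon^n$. Hence they are the faces of a Platonic solid, subdivided invariantly under its rotation group.
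\end{proof}

\section{Tiling with $2\delta+\epsilon>360$}
\label{large}

\begin{proposition}\label{proplarge}
If $\beta<\gamma$ and $2\delta+\epsilon>360$, then the tiling is a pentagonal subdivision tiling or is of flip type.
\end{proposition}

We have $\delta>120$. The proof takes four steps.

\subsubsection*{Step 1: Vertices Containing $\delta$}

Suppose a vertex contains $\delta$ twice. It has no third $Y$, so it is mixed, and $\beta+\delta\le 180$. By \eqref{sum} and $\alpha<180$, we get $\gamma+\epsilon>180$. Then \eqref{key} gives $\beta+\gamma>\delta+\epsilon$, so that $\beta+\gamma+\delta>360$. Thus $\gamma>180$, and the blocks at the vertex are $\beta\cdots\beta$. This contradicts Lemma \ref{facts}(1).

So exactly $f$ vertices contain $\delta$, and $\delta\ea\delta$ never occurs. A block $\beta\epsilon\cdots\epsilon\beta$ (including $\beta\beta$) has more angles than $a$-edges, and each of its angles leads to $\delta$. It would give $\delta\ea\delta$. Therefore every block $\beta\cdots\beta$ contains $\delta$. It follows that $\beta^3\gamma,\beta^4$ are not vertices, and a vertex with $\delta$ and without $\gamma$ is $\delta\epsilon^k$ or $\alpha^i\beta^2\delta\epsilon^j$.

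\subsubsection*{Step 2: $\beta\gamma\delta$ is a Vertex}

Suppose no vertex contains both $\gamma$ and $\delta$. Then $\beta\ea\epsilon$ and $\epsilon\ea\epsilon\ea\epsilon$ do not occur, because each gives $\gamma\ea\delta$ or $\delta\ea\delta$. So the $f$ vertices containing $\delta$ are $\delta\epsilon^2$ and $\alpha^i\beta^2\delta$. They use up all the $\beta$ and $\epsilon$, and there are $\frac12f$ of each kind. The other $\frac12f+2$ vertices consist of $\alpha$ and $\gamma$, with $(2-\frac i2)f$ angles in all. Hence $i=0$, and one of these vertices has degree $3$. It is $\alpha^3$ or $\alpha\gamma^2$, and gives $\beta\eb\gamma$ or $\alpha\eb\beta$. This is impossible, because every $\beta$ is at $\beta^2\delta$.

Therefore some vertex contains $\gamma$ and $\delta$, and $\beta+\gamma+\delta\le 360$. The angle sums of $\beta\gamma\epsilon$ and $\beta^2\delta$ are then too small. The vertex $\alpha\beta\gamma$ would give $\alpha\ge\delta>120$, contrary to Lemma \ref{facts}(4). By \eqref{list}, we conclude that $\beta\gamma\delta$ is a vertex. It is the only kind of vertex containing both $\gamma$ and $\delta$. By \eqref{sum}, we have $\alpha+\epsilon>180$.

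\subsubsection*{Step 3: Determine the Angles}

If there is no vertex $\delta\epsilon^k$, then each of the $f$ vertices containing $\delta$ contains $\beta$, necessarily once. These vertices are $\beta\gamma\delta$ and use up all the $X$. Then Lemma \ref{standard} applies.

So assume $\delta\epsilon^k$ is a vertex. Then $k\ge 2$, $\beta+\gamma=k\epsilon$, and $\epsilon<120$. Since $2\alpha+\beta+\gamma\ge 2\alpha+2\epsilon>360$, a vertex containing $\alpha\eb\alpha$ has no $\gamma$. It is $\alpha^m$, or $\alpha^i\beta^2\delta\epsilon^j$ with $i\ge 2$. Either way, $\alpha\le 120$ and $\epsilon>60$.

If the tiling is not balanced, then some $\alpha^i\beta^2\delta\epsilon^j$ is a vertex, and
\begin{equation}\label{gap}
\gamma-\beta=i\alpha+j\epsilon,\qquad 2\gamma=i\alpha+(j+k)\epsilon.
\end{equation}
Fewer than $f$ vertices are $\beta\gamma\delta$, so some vertex $W$ contains $\gamma$ and not $\delta$. Its blocks are $\beta\epsilon\cdots\epsilon\gamma$ or $\gamma\epsilon\cdots\epsilon\gamma$. By $\beta+\gamma=k\epsilon$ and \eqref{gap}, its angle sum gives
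\[
x\alpha+y\epsilon=360
\]
for some integers $x\ge 0$, $y\ge 2$. Since $\alpha+2\epsilon<360<2\alpha+2\epsilon$, we have $y\ne 2$. If $y=3$, then $x\ge 1$ and $2\epsilon\le 360-(\alpha+\epsilon)<180$. If $y\ge 4$, then $\epsilon\le 90$. So we always have $\epsilon\le 90<\alpha$.

Now $i\ge 2$ in \eqref{gap} would give $\gamma>180$, contrary to Lemma \ref{facts}(1). Therefore $\alpha\eb\alpha$ occurs only at $\alpha^3$, and $\alpha=120$. The equation for $W$ leaves $\epsilon=72$ or $90$ with $x=0$, and $\epsilon=80$ with $x=1$. By $720-(2k-1)\epsilon=2\delta+\epsilon>360$, we get $k=2$. Then Lemma \ref{ineq}(5) gives
\[
0<\gamma-\beta<\tfrac12(\delta-\epsilon)=180-\tfrac32\epsilon\le\epsilon<\alpha.
\]
This rules out \eqref{gap}. So the tiling is balanced, and every $\delta$ is at $\beta\gamma\delta$ or $\delta\epsilon^2$.

\subsubsection*{Step 4: Find the Flowers}

Neither $\gamma\ea\gamma$ nor $\delta\ea\delta$ occurs. Hence, at $\delta\epsilon^2$, one $\epsilon$ leads to $\gamma$ and the other to $\delta$ along their common edge. The same is then true along their two other edges.

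We claim that, if the vertex $B$ of a tile $ABDEC$ has no $\delta$, then $C=\beta\gamma\delta$. The tile across $BD$ has $\epsilon$ or $\gamma$ at $B$. In the first case, it has $\gamma$ at $D$. Then $D=\beta\gamma\delta$, and the $\beta$ at $D$ leads to $\delta$ along $DE$. In the second case, it has $\epsilon$ at $D$. Then $D=\delta\epsilon^2$, one $\epsilon$ leads to $\gamma$ along $DB$, and the other leads to $\delta$ along $DE$. In both cases $E=\delta\epsilon^2$, and $EC$ is its edge $\epsilon\ea\epsilon$. Therefore $C$ contains $\gamma\ea\delta$, and the claim follows.

If the vertex $A$ of a tile is not $\alpha^3$, then both $b$-edges of the tile have $\alpha\eb X$ at both ends. So $B$ and $C$ contain $\alpha$, and have no $\delta$, contrary to the claim. Thus all tiles lie in flowers. In particular, $W$ has no $\alpha$, so that $x=0$, and $(\delta,\epsilon)=(180,90)$ or $(216,72)$.

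Finally, suppose two tiles of a flower form $\beta\eb\beta$. By the claim, both have $C=\beta\gamma\delta$. Then the third tile of the flower has two angles $\beta$, which is absurd. So the three $\beta$ of a flower lie on different $b$-edges, and the flower is regular. The tiling is of flip type. \qed

\section{Tiling with $2\delta+\epsilon\le 360$}
\label{small}

\begin{proposition}\label{propsmall}
If $\beta<\gamma$ and $2\delta+\epsilon\le 360$, then the tiling is a pentagonal subdivision tiling or is of flip type.
\end{proposition}

We have $\delta<180$, $\delta+\epsilon<240$ and $\delta+2\epsilon<360$. By \eqref{sum} and Lemma \ref{ineq}(3), we get
\begin{equation}\label{low}
\alpha+\beta+\gamma>300,\qquad
\alpha+\beta+\gamma+\epsilon>360,\qquad
\delta-\epsilon<2(\gamma-\beta).
\end{equation}
The proof again takes four steps.

\subsubsection*{Step 1: $\alpha\gamma^2$ is not a Vertex}

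Suppose it is. Subtracting $\alpha+2\gamma$ and $2\delta+\epsilon$ from twice \eqref{sum} gives $\alpha+2\beta+\epsilon>360$. By $\alpha+\beta+\gamma<360$ and \eqref{key}, we have $\beta+\delta>\gamma+\epsilon$. Hence
\[
\alpha+2\beta=360-2(\gamma-\beta)>360-2(\delta-\epsilon)\ge 3\epsilon.
\]
The two bounds on $\alpha+2\beta$ imply $\alpha+2\beta>270$. By $\alpha<180$, we also get $\alpha+4\beta>360$.

Some vertex contains $\alpha\eb\beta$. By these inequalities, it has no $Y$ and only two $X$. Since $\alpha+\beta+\gamma<360$, it has a second $\alpha$. Therefore $\alpha+\beta\le 180$, which implies $\beta>90$ and $\alpha<\epsilon$. Then $\beta+\gamma+\delta>2\gamma+\epsilon>360$. Only $\beta\gamma\epsilon$ and $\beta^2\delta$ remain in \eqref{list}. By $\beta+\delta>\gamma+\epsilon$, either one gives $2\beta+\delta\ge 360$. Thus
\[
720-4\alpha\ge 4\beta\ge 720-2\delta\ge 360+\epsilon>360+\alpha,
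\]
and $\alpha<72$.

Give weight $60$ to $\alpha$ and $120$ to the other angles. The only vertices of weight less than $360$ are the $\alpha\gamma^2$, of weight $300$. Let each of them take $60$ from the other end of its $a$-edge, which contains $\epsilon\ea\epsilon$. A vertex that pays $l\ge 1$ times contains at least $2l$ angles $\epsilon$, because an $\epsilon$ leads to $\gamma$ only once. By $\delta+2\epsilon<360$, it also has at least four angles other than $\alpha$. Its weight is at least $120\max(4,2l)\ge 360+60l$. So all vertices end up with weight at least $360$, a contradiction.

\subsubsection*{Step 2: Restrictions on Vertices}

By Lemma \ref{count}(1), one of $\alpha^3,\alpha^4,\alpha^5,\alpha\beta\gamma$ is a vertex. By Lemma \ref{facts}(4), some $\alpha^m$ is always a vertex, and $\alpha\le 120$. Moreover, $2\alpha+\beta+\gamma>360$, either by the vertex $\alpha\beta\gamma$, or by $\alpha\ge 72$ and \eqref{low}. We also have $\beta+\gamma>180$ by \eqref{low}.

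A vertex containing $\gamma$ twice therefore has no further $X$. If it also contains $\alpha$, then it has no $Y$ and no second $\alpha$, contrary to Step 1. This proves the first of the following statements.
\begin{itemize}
\item[(i)] A vertex containing $\gamma$ twice consists of a single block. In particular, $\gamma\ea\gamma$ never occurs.
\item[(ii)] If no vertex contains both $\gamma$ and $\delta$, then every $\epsilon$ is adjacent, at its vertex, to $\gamma$ or $\delta$.
\end{itemize}
For (ii), take the edge along which $\epsilon$ leads to $\gamma$. A $\beta$ or $\epsilon$ on the other side would give $\gamma\ea\gamma$ or $\gamma\ea\delta$.

We also note the following consequence of \eqref{sum}:
\begin{equation}\label{rest}
360-(\beta+\gamma+\delta)<\alpha+\epsilon-180\le\min(\alpha,\epsilon)-60.
\end{equation}

\subsubsection*{Step 3: The Tiling is Balanced}

Suppose it is not. By (i), we have $2\gamma+\epsilon\le 360$. Hence $\beta+\gamma+\epsilon<360$, and $2\beta+\delta<360$ by \eqref{low}. Adding $2\delta+\epsilon\le 360$ to $2\gamma+\epsilon\le 360$ gives $\gamma+\delta+\epsilon\le 360$. So $\alpha+\beta>180$ and $\beta>60$. The right side of \eqref{rest} is now smaller than all five angles. Therefore a vertex containing $\gamma$ and $\delta$ is $\beta\gamma\delta$ or $\gamma^2\delta$.

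\medskip

{\em First, $\beta\gamma\delta$ is not a vertex.} Otherwise $\epsilon>60$ by \eqref{rest}, and the vertex in (i) is $\gamma^2\epsilon^j$. By \eqref{low}, we have
\[
j\epsilon=\delta-(\gamma-\beta)<\tfrac12(\delta+\epsilon)<120.
\]
So $j=1$ and $\beta+\delta=\gamma+\epsilon$. Lemma \ref{ineq}(2) gives $\delta+\epsilon>180$, and \eqref{key} gives $\delta<\alpha\le 120$. Then $\beta=180+\frac12\epsilon-\delta>90$.

At a vertex with a block $\beta\cdots\beta$, the angles other than these two $\beta$ add up to less than $180$. They include no pair of $X$. By $\alpha>\delta>\epsilon>60$ and $\delta+\epsilon>180$, they are a single angle or $\epsilon^2$. Since $\alpha\beta^2,\beta^2\delta,\beta^2\epsilon$ are not vertices, we get $\beta+\epsilon=180$. This implies $\delta=\frac32\epsilon$ and $72<\epsilon<80$. A $Y$-vertex now makes $720/\epsilon$ an integer strictly between $9$ and $10$, a contradiction.

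\medskip

{\em Second, no vertex consists of a single block $\beta\cdots\gamma$.} Such a vertex has at least two $Y$. If $\gamma^2\delta$ is not a vertex, this contradicts (ii). If $\gamma^2\delta$ is a vertex, then \eqref{rest} gives $\gamma-\beta<\epsilon-60$, and \eqref{low} gives $\delta-\epsilon<2\epsilon-120$. We also have $\delta-\epsilon\le 180-\frac32\epsilon$. Using the first bound for $\epsilon\le 80$ and the second otherwise, we get $\delta-\epsilon<60$. Then $\beta+\gamma+2\epsilon>540-\alpha-(\delta-\epsilon)>360$, a contradiction.

\medskip

{\em Third, $\alpha^3$ is a vertex.} Otherwise $\alpha\le 90$ and $\beta>90$, and no vertex has two blocks. Only $\alpha\beta\gamma$ remains in \eqref{list}. Hence $\delta+\epsilon>180$, $\delta>\alpha$, and $\beta+\gamma+\delta>360$, so that (ii) applies. Some edge at $\alpha^m$ has other end $\beta\eb X$. This vertex consists of a single block, which must be $\beta\cdots\beta$, and which contains $\delta$ by (ii). This contradicts $2\beta+\delta<360<2\beta+\delta+\epsilon$.

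\medskip

Each $\alpha^3$ has an edge with other end $\beta\eb\gamma$. By the second statement, that end has more than one block. By (i), it has only one $\gamma$, so these ends are distinct. Thus $d\ge p$ in Lemma \ref{count}(3), and $q>\frac12f$. Then some $Y$-vertex has at most one $\delta$. It has degree at least $4$, so it contains $\epsilon\ea\epsilon\ea\epsilon$, and $\epsilon\le 90$. By (ii), $\gamma^2\delta$ is a vertex. The vertices with $\beta\eb\gamma$ give $3\beta+\gamma\le 360$. Therefore
\[
3(\alpha+\beta+\gamma+\delta+\epsilon)
=3\alpha+(3\beta+\gamma)+(2\gamma+\delta)+(2\delta+\epsilon)+2\epsilon
\le 1620.
\]
This contradicts \eqref{sum}.

\subsubsection*{Step 4: Determine the Vertices}

By Step 3 and $\beta+\gamma>180$, a mixed vertex has exactly one block, which is $\beta\cdots\gamma$. If it contains $\alpha$, then it is $\alpha\beta\gamma$, by \eqref{low} and $2\alpha+\beta+\gamma>360$.

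If no vertex contains both $\gamma$ and $\delta$, then the other mixed vertices are $\beta\gamma\epsilon$, by (ii). Lemma \ref{standard} applies after the exchange $(\beta,\delta)\leftrightarrow(\gamma,\epsilon)$.

Otherwise, by \eqref{rest}, we have $\epsilon>60$, and a vertex containing $\gamma$ and $\delta$ is $\beta\gamma\delta$. Since $\epsilon<\delta<3\epsilon$, the only further mixed vertex can be $\beta\gamma\epsilon^2$. If it does not occur, then Lemma \ref{standard} applies. If it occurs, then $\delta=2\epsilon$ and $60<\epsilon\le 72$. A $Y$-vertex shows that $\epsilon$ divides $360$. So $(\delta,\epsilon)=(144,72)$. By \eqref{rest}, we get $\alpha>108$, and hence $\alpha=120\ne\delta$. Thus $\alpha\beta\gamma$ is not a vertex, every $\alpha$ is at $\alpha^3$, and every $X\eb X$ is $\beta\eb\gamma$. The tiling is of flip type. \qed

\section{Classification of Tiling}
\label{final}

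\subsection{Tiling by Symmetric Pentagons}

\begin{proposition}\label{propsym}
A tiling by symmetric pentagons is a pentagonal subdivision tiling.
\end{proposition}

\begin{proof}
Here $X$ and $Y$ also denote the values of the angles. By Lemma \ref{count}(3), we have $Y=360/n$ with $n\ge 3$.

Suppose $\alpha X^2$ is a vertex. By \eqref{sum}, we have $Y>90$, so that $Y=120$. By Lemma \ref{facts}, we have $X\ge 120$, and some vertex contains $X\eb X$. This vertex must be $X^2Y$, and all five angles are $120$. By Lemma \ref{unique}, the pentagon is a face of the regular dodecahedron, contrary to $a\ne b$.

So Lemma \ref{count}(1) gives $72\le\alpha\le 120$. Then $X>90$ by \eqref{sum}, and $X^2Y$ is a vertex by Lemma \ref{count}(2). Since $2\alpha>Y$, all mixed vertices are $X^2Y$, and there are $f$ of them.

The two $a$-edges at $X^2Y$ have other ends $X\ea Y$ and $Y\ea Y$, according as its $Y$ leads to $X$ or to $Y$. The first end is mixed and the second is not. So each tile has at most one $Y$ at a mixed vertex, and by counting it has exactly one. Relabel each tile so that this angle is $\delta$. Then, at $X^2Y$, the $X$ along the first edge leads to $\delta$, and the $X$ along the second leads to $\epsilon$. So all mixed vertices are $\beta\gamma\delta$, and Lemma \ref{standard} applies.
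\end{proof}

\subsection{Pentagonal Subdivision}
\label{exist}

We verify that the five families exist and include the three cases in \eqref{special}. We use the construction from a single point in \cite{lwy}, where the full moduli spaces are described.

Let $E$ be an end and $M$ the midpoint of an edge of the solid, and let $A,A'$ be the centers of the two faces at this edge. The triangle $AEA'$ is a fundamental domain of the rotation group. Join an interior point $P$ to $A,E,M$. The images of these three arcs meet only at their ends, and the two copies of $PM$ at $M$ form one arc. We get a tiling by congruent pentagons with edges $PA,PA,PE,PE,2PM$. One tile is the quadrilateral $A'MPE$, with copies of the triangles $APE$ and $APM$ attached along $A'E$ and $A'M$. Its angle $\delta$ is the angle of the quadrilateral at $P$.

We need $PE=2PM$. The function $PE-2PM$ strictly decreases along each ray from $M$, so its zeros form a curve. The curve is symmetric about $EM$ and crosses it at a point with $\delta=180$. We have $\delta<180$ on the side of $A$, and the reflection in $EM$ changes $\delta$ to $360-\delta$. Thus $\delta$ ranges over an interval. By Lemma \ref{unique}, for a given solid, $\delta$ determines the tiling. This gives five one-parameter families, which are distinguished by $\alpha$ and $f$.

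For the icosahedron, the triangle $AME$ has angles $60,90,36$ and excess $6$. Follow the curve from $EM$ until it meets $AM$ or $AE$. At that point, either $\angle PME=90$, or $\angle PME>\angle PEM=36$. So $\angle MPE<186-72<144$. By continuity, $\delta=144$ occurs at an interior point, and $\delta=216$ occurs at its mirror image.

It remains to see that $a\ne b$. For the three cases in \eqref{special}, the equalities \eqref{edge} and \eqref{even} give $(a,b)\approx(30,37.9)$, $(22.1,27.4)$, $(22.1,19.0)$. For the three solids with $n=3$, take $P$ on $EM$. Then $\angle PAE<60=\angle PEA$, so that $a<b$. Hence $a\ne b$ holds on an interval in each family.

\subsection{Tiling of Flip Type}

\begin{proposition}\label{propflip}
The tilings of flip type are the three pentagonal subdivision tilings with the angles in \eqref{special}, and the ten flip modifications in the theorem.
\end{proposition}

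\begin{proof}
By Lemma \ref{unique}, each row of \eqref{special} has only one pentagon, which is the one in Section \ref{exist}. We ignore the $b$-edges and describe a vertex by the corners of the flowers meeting there. Two corners $3$ never meet. For $n=5$ they are too large, and for $n=4$ they would form a vertex $\delta^2$ of degree $2$. So a vertex with a corner $3$ is $[32]$ or $[311]$. A flip keeps the positions of the corners $3$ on the boundary of the cap. It creates no vertex of degree $2$, and produces another tiling of flip type.

Along the boundary of a flower, each of the corners $1,2,3$ leads to the other two. This has two consequences.
\begin{itemize}
\item[(a)] Along each edge at a vertex without a corner $3$, one of the two adjacent corners leads to $3$.
\item[(b)] At $[311]$, the two flowers with corners $1$ share a whole side. It reads $1,3,2,1$ in one flower and $1,2,3,1$ in the other.
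\end{itemize}
For (a), the vertex has as many corners as edges. Each corner leads to $3$ along one edge, and no two do so along the same edge. For (b), follow the edge between the corners $1$. They cannot both lead to $3$. They cannot both lead to $2$, by (a) at the other end. So the other end is $[32]$. The two flowers then continue together to another $[32]$, and then to two corners $1$.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (-1.5,0) -- (1.5,0) -- (0,2.6) -- cycle;
\draw (-1.5,0) -- (-3,2.6) -- (3,2.6) -- (1.5,0);
\foreach \x/\y in {-1.5/0,-0.5/0,0.5/0,1.5/0,1/0.867,0.5/1.733,-1/0.867,-0.5/1.733,0/2.6}
\fill (\x,\y) circle (0.04);
\foreach \x/\y/\z in {-1.22/0.17/1,-0.5/0.18/3,0.5/0.18/2,1.22/0.17/1,0.83/0.78/3,0.33/1.65/2,0/2.28/1,-0.33/1.65/3,-0.83/0.78/2,-1.5/0.33/1,-1.17/0.97/3,-0.67/1.83/2,-0.3/2.43/1,1.5/0.33/1,1.17/0.97/2,0.67/1.83/3,0.3/2.43/1,-1.7/-0.06/3,1.7/-0.06/3}
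\node at (\x,\y) {\scriptsize $\z$};
\foreach \x/\z in {-1.5/0,-0.5/1,0.5/2,1.5/3}
\node at (\x,-0.38) {\small $V_{\z}$};
\node at (0,2.85) {\small $O$};
\node at (-1.6,1.8) {$Q$};
\node at (0,0.9) {$R$};
\node at (1.6,1.8) {$R'$};
\end{tikzpicture}
\caption{One vertex $[311]$ forces the next (schematic).}
\label{fig2}
\end{figure}

Suppose there is a vertex $V_0=[311]$. By (b), two flowers $Q,R$ share a side $V_0O$, which reads $1,3,2,1$ in $Q$. See Figure \ref{fig2}. The other side of $R$ at $V_0$ has corners $1,3,2,1$ at vertices $V_0,V_1,V_2,V_3$.

We claim that $V_2$ has no corner $3$. Otherwise the corners at $V_1$ outside $R$ lead to $3$ along both $V_1V_0$ and $V_1V_2$. A single corner $2$ cannot do this, and by (b), neither can two corners $1$.

Now (a), applied to the edge $V_2V_3$, gives a corner $3$ at $V_3$ along this edge. So $V_3=[311]$. By (b), $R$ shares its third side $V_3O$ with a flower $R'$, and this side reads $1,3,2,1$ in $R$. We may repeat the argument with $V_3,R,R'$ in place of $V_0,Q,R$. Going around $O$, we obtain a cap. On its boundary, every pair of corners $1$ meets a corner $3$, and no corner $2$ does. Flipping this cap lowers the number of vertices $[311]$ by $n$.

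After finitely many flips, there is no $[311]$. Then every corner $3$ is at $[32]$, and by counting, so is every corner $2$. All mixed vertices are $\beta\gamma\delta$, and by Lemma \ref{standard} we have a pentagonal subdivision tiling. Reversing the flips recovers the original tiling.

For a set $I$ of pairwise non-adjacent vertices of the solid, let $T_I$ be the result of flipping the caps at $I$. In $T_I$, a vertex of the solid with $j$ neighbours in $I$ has $j$ corners $2$ and $n-2j$ corners $1$. Of the remaining vertices, $n|I|$ are $[311]$ and the others are $[32]$. So the center of any cap in $T_I$ is a vertex of the solid with $j=0$. Flipping the cap adds this vertex to $I$ or removes it from $I$. By induction, every tiling of flip type is some $T_I$.

Up to rotation, the nonempty sets $I$ are the following. The last three columns count the vertices of the solid.
\[
\begin{array}{l|l|ccc}
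\text{solid} & I & j=2 & j=1 & j=0 \\ \hline
\text{octahedron} & \text{one vertex} & 0 & 4 & 2 \\
 & \text{two antipodal vertices} & 4 & 0 & 2 \\ \hline
\text{icosahedron} & \text{one vertex} & 0 & 5 & 7 \\
 & \text{two antipodal vertices} & 0 & 10 & 2 \\
 & \text{two vertices at distance two} & 2 & 6 & 4 \\
 & \text{three vertices} & 6 & 3 & 3
\end{array}
\]
Indeed, fix one member of $I$ in the icosahedron. The other members are among its antipode and the five neighbours of the antipode. These five form a cycle, which is rotated by the stabilizer. So we may add the antipode, or one vertex of the cycle, or two non-adjacent vertices of the cycle.

In the first two rows of \eqref{special}, a vertex of the solid becomes $\beta^j\gamma^j\epsilon^{n-2j}$, and $[311]$ is $\delta\epsilon^2$. In the third row, it becomes $\delta^j\epsilon^{5-2j}$, and $[311]$ is $\beta\gamma\epsilon^2$. Omitting the vertices of degree $3$, we get exactly the ten names in the theorem.
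\end{proof}

By Propositions \ref{proplarge}, \ref{propsmall} and \ref{propsym}, every tiling is a pentagonal subdivision tiling or is of flip type. Together with Section \ref{exist} and Proposition \ref{propflip}, this proves the theorem.

\end{document}
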